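\documentclass[11pt]{article}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\1}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A Bramson--G\"artner bound\\
for Fisher--KPP equations in arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Fisher--KPP equation with Neumann boundary conditions in an
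unbounded domain of $\R^N$, for localized initial data. Assuming only a
Sobolev inequality, we prove that the front stays within geodesic distance
$2t-\frac32\log t+O(1)$ of the origin. This gives the optimal second term
in the speed bound of Berestycki, Hamel and Nadirashvili. It follows from
an averaged inequality that holds in every domain, with a constant
independent of the domain, and that contains the upper bounds of both
Bramson and G\"artner. In star-shaped domains containing a cone, it
determines the volume radius of the invaded region up to a bounded error.
The upper bounds extend to manifolds under an integral condition on volume
growth, and they fail on a surface of borderline growth.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\Omega\subset\R^N$, $N\geq1$, be a connected open set containing the
origin $o$. This paper concerns the Neumann problem
\begin{equation}\label{eq:main}
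\left\{
\begin{aligned}
 u_t&=\Delta u+f(u), && t>0,\quad x\in\Omega,\\
 \partial_{\mathbf n}u&=0, && t>0,\quad x\in\partial\Omega,\\
 u(0,x)&=u_0(x), && x\in\Omega.
\end{aligned}
\right.
\end{equation}
The boundary condition is understood in the variational sense, so
$\partial\Omega$ need not be regular. The reaction is of KPP type, with
growth rate normalized to one:
\begin{equation}\label{eq:kpp}
\begin{gathered}
 f\in C^2([0,1]),\qquad f(0)=f(1)=0,\qquad f'(0)=1,\qquad f'(1)<0,\\
 0<f(s)\leq s\qquad(0<s<1).
\end{gathered}
\end{equation}
Let $d_\Omega(x,y)$ be the infimum of the lengths of paths in $\Omega$
from $x$ to $y$, and put $d(x):=d_\Omega(o,x)\geq|x|$. We fix $R_0>0$ and
take a measurable datum with
\begin{equation}\label{eq:u0}
 0\leq u_0\leq\1_{\{d\leq R_0\}},\qquad \int_\Omega u_0>0.
\end{equation}

On the line, the front is located at $2t-\frac32\log t+O(1)$. This is a
theorem of Bramson \cite{Bramson}; a PDE proof is due to Hamel, Nolen,
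Roquejoffre and Ryzhik \cite{HNRR}. In $\R^N$, G\"artner \cite{Gartner}
found the radius $2t-\frac{N+2}2\log t+O(1)$, and his result was refined
in \cite{Ducrot,RRR}. Logarithmic corrections have also been established
in periodic media \cite{HNRRPeriodic,Shabani}, on $\Z^d$ \cite{Hu}, and on
homogeneous trees \cite{Trees}. Each of these settings has a large group
of symmetries, which gives a precise description of the linearized
equation.

Propagation in general domains was studied by Berestycki, Hamel and
Nadirashvili \cite{BHN1,BHN2}. They proved that the spreading speed is at
most $2$ in smooth domains with the Sobolev extension property. They also
constructed domains, very thin at infinity, in which the speed is
infinite. Their bound leaves the second-order question: can the shape of a
domain put the front ahead of Bramson's position by an unbounded amount?
To our knowledge this was not known, even for uniformly smooth planar
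domains.

The two usual arguments do not decide it. Gaussian bounds for the heat
kernel, including those with explicit prefactors \cite{Sikora,CKO},
concern the linearized equation, whose level sets on the line are at
$2t-\frac12\log t+O(1)$. They therefore cannot give the coefficient $3/2$.
A supersolution depending on $t$ and $d(x)$ requires a lower bound on
$\Delta d$ and a sign condition at the boundary, and neither is available.
In fact, a front runs faster than $2$ while it crosses a narrowing
channel, and a domain may contain infinitely many such channels.

For $k\geq1$ and $\theta\in(0,1)$, write
\[
 m_k(t):=2t-\frac{k+2}2\log t,\qquad
 R_\theta(t):=\sup\{d(x):u(t,x)\geq\theta\}.
\]
Our first result answers the question in the negative. Its only geometric
hypothesis is that
\begin{equation}\label{eq:sobolev}
 \|\varphi\|_{L^q(\Omega)}\leq C_{\rm S}\|\varphi\|_{H^1(\Omega)}
 \qquad(\varphi\in H^1(\Omega))
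\end{equation}
for some $q\in(2,\infty)$ and $C_{\rm S}>0$. The extension property implies
\eqref{eq:sobolev}, and so does a uniform interior cone condition.

\begin{theorem}\label{thm:pointwise}
Assume \eqref{eq:kpp}--\eqref{eq:sobolev}. There is $C>0$, depending only
on $N,R_0,q,C_{\rm S}$, such that
\begin{equation}\label{eq:pointwise}
 u(t,x)\leq C(1+\xi)\ee^{-\xi}
 \qquad\text{if }t\geq2\text{ and }\xi:=d(x)-m_1(t)\geq0.
\end{equation}
Consequently, for each $\theta\in(0,1)$ there is $C_\theta$ with
\[
 R_\theta(t)\leq2t-\frac32\log t+C_\theta\qquad(t\geq2).
\]
\end{theorem}

The position $m_1(t)$ is attained in straight cylinders, so the bound is
optimal up to the constant. Some hypothesis such as \eqref{eq:sobolev} is
needed, because of the thin domains of \cite{BHN2}. It can be removed if
point values are replaced by integrals. Integration over many unit balls
at once then reveals a further delay.

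\begin{theorem}\label{thm:averaged}
Assume \eqref{eq:kpp}--\eqref{eq:u0}, and let $\Omega$ be arbitrary. There
is $C>0$, depending only on $N$ and $R_0$, such that
\begin{equation}\label{eq:weighted-decay}
 \int_\Omega\ee^{2(d(x)-2t)}u(t,x)^2\dd x\leq C(1+t)^{-3/2}
 \qquad(t\geq0).
\end{equation}
Moreover, if $E$ is a union of at most $n$ balls of radius one, then for
all $t\geq1$ and $\xi\geq0$,
\begin{equation}\label{eq:averaged}
 \frac1n\int_{E\cap\{d\geq m_1(t)-\frac12\log n+\xi\}}u(t,x)\dd x
 \leq C(1+\xi)\ee^{-\xi}.
\end{equation}
\end{theorem}

Thus a portion of the front that occupies $n$ unit balls lags behind
Bramson's position by at least $\frac12\log n-O(1)$. When $n$ is of order
$t^{k-1}$, the threshold in \eqref{eq:averaged} is $m_k(t)+O(1)$. By
G\"artner's theorem it is attained in $\R^k\times\omega$, for
$1\leq k\leq N$ and a bounded smooth cross-section $\omega$.

The case $k=N$ has a matching lower bound in star-shaped domains. Below,
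$B_\varrho$ is the Euclidean ball of radius $\varrho$ about $o$, and
$|\cdot|$ applied to a set denotes its volume.

\begin{theorem}\label{thm:star}
Assume \eqref{eq:kpp}--\eqref{eq:u0}. In every domain,
\begin{equation}\label{eq:gartner-mass}
 \int_{\Omega\cap\{|x|\geq m_N(t)\}}u(t,x)\dd x\leq Ct^{N-1}
 \qquad(t\geq1),
\end{equation}
where $C=C(N,R_0)$. If $\Omega$ is star-shaped with respect to $o$ and
$\theta\in(0,1)$, the symmetric difference of $\{u(t,\cdot)\geq\theta\}$
and $\Omega\cap B_{m_N(t)}$ has volume $O(t^{N-1})$ as $t\to\infty$. If in
addition $\Omega$ contains an infinite open cone, the radius defined by
$|\Omega\cap B_{\varrho_\theta(t)}|=|\{u(t,\cdot)\geq\theta\}|$ satisfies
\[
 \varrho_\theta(t)=2t-\frac{N+2}2\log t+O(1).
\]
\end{theorem}

The ambient space enters the upper bounds only through its volume growth.
For a connected Riemannian manifold $X$, put
$V(s):=\sup_{x\in X}|B(x,s)|$ and consider the condition
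\begin{equation}\label{eq:growth}
 \int_1^\infty\frac{\log(2+V(s))}{s^{3/2}}\dd s<\infty.
\end{equation}

\begin{theorem}\label{thm:manifold}
\textup{(a)} Theorems~\ref{thm:pointwise} and~\ref{thm:averaged} hold for
every connected open subset $\Omega$ of a manifold satisfying
\eqref{eq:growth}, with any base point $o\in\Omega$. The constants depend
on $V$ in place of $N$.

\textup{(b)} There is a complete surface $X$ with bounded curvature,
positive injectivity radius and $\log V(s)=O(\sqrt s/\log s)$, and there
are $f,u_0$ satisfying \eqref{eq:kpp}--\eqref{eq:u0} and $\theta\in(0,1)$,
such that the solution on $\Omega=X$ satisfies
\[
 \limsup_{t\to\infty}\bigl(R_\theta(t)-m_1(t)\bigr)=+\infty.
\]
\end{theorem}

Inequality \eqref{eq:sobolev} holds on manifolds of bounded geometry. For
such manifolds, the assumption $\log V(s)=O(\sqrt s/(\log s)^\alpha)$
therefore guarantees Bramson's upper bound exactly when $\alpha>1$. We do
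not claim a counterexample for every growth rate that violates
\eqref{eq:growth}. The same integral appears in the survival problem for
Brownian motion above a moving boundary \cite{Uchiyama}.

The main step is Proposition~\ref{prop:barrier}. It gives the decay rate
$t^{-3/4}$ in a weighted $L^2$ norm for the heat equation with absorption
on one side of a barrier moving at speed $2$, whatever the geometry. We
apply it once forward and once backward in time, and the two factors give
$t^{-3/2}$. Since there is no useful inequality in the space variable, we
work in the \emph{time} variable at each fixed point $x$. A weighted
energy dissipates the square of the time derivative
(Lemma~\ref{lem:energy}). The first moment in time is a derivative of the
resolvent, and finite propagation speed bounds this derivative uniformly
in the domain (Lemma~\ref{lem:resolvent}). No second derivative of $d$
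occurs.

Several ingredients come from earlier work. Absorbing barriers are used in
\cite{Bramson,Gartner,HNRR}. Hu \cite[Section~5]{Hu} obtains the upper
bound on $\Z^d$ from the decay of a weighted mass and a backward survival
estimate, and proves that decay by coupling a first-moment balance with a
contraction on doubled time intervals. We use this scheme, with $L^2$
estimates in place of $\ell^1$ balances and random-walk bounds. The
passage from dissipation and a moment bound to decay is Nash's
\cite{Nash}. The exponential weights are those of Davies \cite{Davies},
weighted gradient energies for fronts go back to Fife and McLeod
\cite{FM}, and the use of the wave equation follows \cite{CGT,Sikora}.

Sections~\ref{sec:prelim} and~\ref{sec:resolvent} contain the preparatory
lemmas, and Section~\ref{sec:barrier} the decay estimate. The upper bounds
are deduced in Section~\ref{sec:upper}. Section~\ref{sec:star} treats
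star-shaped domains, and Section~\ref{sec:example} constructs the surface
of Theorem~\ref{thm:manifold}(b).

\section{Preliminaries}\label{sec:prelim}

In Sections~\ref{sec:prelim}--\ref{sec:upper}, $\Omega$ is a connected
open subset of a manifold $X$ satisfying \eqref{eq:growth}; this covers
$X=\R^N$. Unless stated otherwise, constants $C$ depend only on $V$ and
$R_0$. Integrals without a specified domain are over $\Omega$, and
$\|\cdot\|$ is the norm of $L^2(\Omega)$. We put $s_\pm=\max\{\pm s,0\}$.

Let $A\geq0$ be the self-adjoint operator associated with the form
$\int|\nabla\varphi|^2$ on $H^1(\Omega)$. For $L^2$ initial data and a
source $g\in L^2_{\rm loc}([0,\infty);L^2)$, the solution of $w_t+Aw=g$ is
continuous in $L^2$ and satisfies
\begin{equation}\label{eq:regularity}
 w\in H^1(I;L^2)\cap L^2(I;D(A))\subset C(I;H^1)
\end{equation}
for every compact interval $I\subset(0,\infty)$. A contraction argument
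gives the same for equations with a bounded potential, and for
\eqref{eq:main}, read as $u_t+Au=f(u)$ with $f$ extended by zero. Testing
with $w_-$ shows that the linear equations preserve nonnegativity. Testing
with $u_-$ and $(u-1)_+$ gives $0\leq u\leq1$. By interior regularity and
the strong maximum principle, $u$ is continuous and positive in
$(0,\infty)\times\Omega$.

We first choose the function that bends the barrier.

\begin{lemma}\label{lem:b}
There is a concave, nondecreasing Lipschitz function $b$ on $[0,\infty)$,
determined by $V$, such that $b(0)=0$ and
\begin{equation}\label{eq:b}
 1+s+V(s)\leq C\ee^{b(s)/4}\quad(s\geq0),\qquad
 \sum_{i\geq0}2^{-i/2}b(2^i)<\infty.
\end{equation}
In particular, $b$ is subadditive and $b(s)=o(\sqrt s)$ as $s\to\infty$.
\end{lemma}

\begin{proof}
Put $a_i=\log(2^{i+1}+V(2^{i+1}))$. Since $V$ is nondecreasing,
\eqref{eq:growth} gives $\sum_i2^{-i/2}a_i<\infty$. Define
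$b(s):=4\sum_{i\geq0}a_i\min\{1,2^{-i}s\}$. If $2^i\leq s\leq2^{i+1}$,
then $\ee^{b(s)/4}\geq s+V(s)$, which gives the first bound. The second
follows from
$\int_0^\infty b(s)s^{-3/2}\dd s=16\sum_i2^{-i/2}a_i$ and monotonicity.
\end{proof}

\begin{lemma}\label{lem:davies}
Let $\chi(t,x)$ be measurable with $0\leq\chi\leq1$, and let
\begin{equation}\label{eq:linear}
 w_t+Aw+\chi w=0,\qquad w(0)\in L^2(\Omega).
\end{equation}
Let $\Phi(t,x)$ be locally Lipschitz, with $\Phi,\Phi_t,\nabla\Phi$
bounded on bounded time intervals. Then
\begin{equation}\label{eq:davies}
 \frac12\frac{\mathrm d}{\mathrm dt}\int\ee^{2\Phi}w^2
 \leq\int\bigl(\Phi_t+|\nabla\Phi|^2-\chi\bigr)\ee^{2\Phi}w^2.
\end{equation}
\end{lemma}

\begin{proof}
Test \eqref{eq:linear} with $\ee^{2\Phi}w\in H^1(\Omega)$, and use
$-|\nabla w|^2-2w\nabla\Phi\cdot\nabla w\leq|\nabla\Phi|^2w^2$.
\end{proof}

The next lemma is Moser's local bound; see \cite[Section~5.2]{SC}. It is
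the only place where \eqref{eq:sobolev} is used. We recall the proof to
show that it needs no boundary regularity.

\begin{lemma}\label{lem:moser}
Under \eqref{eq:sobolev}, there is $C=C(q,C_{\rm S})$ such that
\[
 u(t,x)\leq C\int_{t-1}^t\int_{\{d_\Omega(x,y)<1\}}u(s,y)\dd y\dd s
 \qquad(t\geq2,\ x\in\Omega).
\]
\end{lemma}

\begin{proof}
Put $Q_\varrho=(t-\varrho,t)\times\{d_\Omega(x,\cdot)<\varrho\}$, and let
$\frac12\leq\varrho<\varrho'\leq1$. Choose a cutoff $\eta$, depending on
time and on $d_\Omega(x,\cdot)$, that equals one on $Q_\varrho$, vanishes
outside $Q_{\varrho'}$ at times before $t$, and has first derivatives
bounded by $(\varrho'-\varrho)^{-1}$. For $p\geq2$, test $u_t+Au\leq u$
with $\eta^2u^{p-1}\in H^1(\Omega)$. For $g=\eta u^{p/2}$ this gives
\[
 \sup_{t-1<s<t}\|g(s)\|^2+\int_{t-1}^t\|g(s)\|_{H^1}^2\dd s
 \leq\frac{Cp}{(\varrho'-\varrho)^2}\iint_{Q_{\varrho'}}u^p.
\]
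By \eqref{eq:sobolev} and H\"older's inequality, the left-hand side
controls $\|g\|^2_{L^{2\kappa}(Q_1)}$, where $\kappa=2-2/q>1$. Iteration
over $p=2\kappa^i$ gives an exponent $\gamma=\gamma(q)$ with
\[
 \sup_{Q_\varrho}u
 \leq\frac C{(\varrho'-\varrho)^\gamma}\|u\|_{L^2(Q_{\varrho'})}
 \leq\frac12\sup_{Q_{\varrho'}}u
   +\frac C{(\varrho'-\varrho)^{2\gamma}}\|u\|_{L^1(Q_1)}.
\]
Apply this along the radii $1-\frac12\tau^i$, where $\tau<1$ and
$\tau^{2\gamma}>\frac12$. Since $u\leq1$, we obtain
$\sup_{Q_{1/2}}u\leq C\|u\|_{L^1(Q_1)}$. Continuity of $u$ finishes the
proof.
\end{proof}

\section{Resolvent and energy estimates}\label{sec:resolvent}

Call $r:\Omega\to\R$ \emph{admissible} if it is bounded and locally
Lipschitz, with $|\nabla r|\leq1$ almost everywhere. Boundedness serves
only to justify the calculations, and no constant will depend on
$\sup|r|$. For an admissible $r$, define the shells
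$S_j:=\{j\leq r<j+1\}$, $j\in\Z$, and the norms
\[
 \|g\|_{1,2}:=\sum_j\|\1_{S_j}g\|,\qquad
 \|g\|_{\infty,2}:=\sup_j\|\1_{S_j}g\|.
\]
They satisfy $\|g\|_{\infty,2}\leq\|g\|\leq\|g\|_{1,2}$.

\begin{lemma}\label{lem:resolvent}
For $\operatorname{Re}\lambda>0$, put
$G(\lambda):=\ee^{\lambda r}(\lambda^2+A)^{-1}\ee^{-\lambda r}$. There is
an absolute constant $C$ such that
\[
 \|G(1)g\|_{\infty,2}+\|G'(1)g\|_{\infty,2}\leq C\|g\|_{1,2}.
\]
\end{lemma}

\begin{proof}
For real $g\in D(A)$, let $W(s)=A^{-1/2}\sin(s\sqrt A)g$, so that
$W_{ss}+AW=0$, $W(0)=0$ and $W_s=\cos(s\sqrt A)g$. For $\mu\in\R$,
\[
 \frac{\mathrm d}{\mathrm ds}\int\ee^{\mu r}(W_s^2+|\nabla W|^2)
 =-2\mu\int\ee^{\mu r}W_s\nabla r\cdot\nabla W
 \leq|\mu|\int\ee^{\mu r}(W_s^2+|\nabla W|^2).
\]
Hence $\int\ee^{\mu r}|\cos(s\sqrt A)g|^2\leq\ee^{|\mu|s}\int\ee^{\mu r}|g|^2$,
and by density this holds for all $g\in L^2$. Letting $\mu\to\pm\infty$
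shows that $\1_{S_j}\cos(s\sqrt A)\1_{S_i}=0$ for $0\leq s<|i-j|-1$. The
spectral theorem gives
\[
 (\lambda^2+A)^{-1}=\frac1\lambda\int_0^\infty
   \ee^{-\lambda s}\cos(s\sqrt A)\dd s.
\]
For $|\lambda-1|\leq\frac12$ and $\sigma=\operatorname{Re}\lambda$, it
follows that
\[
 \|\1_{S_j}G(\lambda)\1_{S_i}\|_{L^2\to L^2}
 \leq\frac{\ee^{\sigma(j-i+1)}\ee^{-\sigma(|i-j|-1)}}{|\lambda|\sigma}
 \leq4\ee^3.
\]
Since $G$ is holomorphic, Cauchy's estimate bounds
$\1_{S_j}G'(1)\1_{S_i}$ by $8\ee^3$. Now sum over $i$.
\end{proof}

\begin{lemma}\label{lem:energy}
Let $r$ be admissible and let $w$ solve \eqref{eq:linear}. Put
\[
 v:=\ee^{r-t}w,\qquad
 \cG(t):=\int\ee^{2r-2t}\bigl(|\nabla w|^2+w^2\bigr).
\]
Then $\cG$ is locally absolutely continuous on $(0,\infty)$, and
\begin{equation}\label{eq:energy}
 \cG'\leq-\frac12\|v_t\|^2,\qquad
 \frac{\mathrm d}{\mathrm dt}\|v\|^2+\cG\leq3\|v\|^2.
\end{equation}
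\end{lemma}

\begin{proof}
Write $\alpha=\ee^{2r-2t}$. Testing \eqref{eq:linear} with $\alpha w$ and
with $\alpha w_t$ gives
\begin{align}
 \frac12\frac{\mathrm d}{\mathrm dt}\int\alpha w^2
 &=-\int\alpha\bigl(w^2+|\nabla w|^2+2w\nabla r\cdot\nabla w
      +\chi w^2\bigr),\label{eq:id1}\\
 \frac12\frac{\mathrm d}{\mathrm dt}\int\alpha|\nabla w|^2
 &=-\int\alpha\bigl(w_t^2+|\nabla w|^2+2w_t\nabla r\cdot\nabla w
      +\chi ww_t\bigr).\label{eq:id2}
\end{align}
To justify \eqref{eq:id2}, mollify $w$ in time and use
\[
 \int\alpha\nabla w\cdot\nabla w_t
 =\int\alpha w_tAw-2\int\alpha w_t\nabla r\cdot\nabla w
\]
for the mollified function. The integrated identity passes to the limit in
the spaces \eqref{eq:regularity}, and then $Aw=-w_t-\chi w$.

Add \eqref{eq:id1} and \eqref{eq:id2}. Since
$-2|\nabla w|^2-2(w+w_t)\nabla r\cdot\nabla w\leq\frac12(w+w_t)^2$ and
$v_t=\ee^{r-t}(w_t-w)$, we find
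\[
 \frac12\cG'\leq-\int\Bigl(\frac12v_t^2+\chi v(2v+v_t)\Bigr)
 \leq-\frac14\|v_t\|^2.
\]
The second inequality in \eqref{eq:energy} follows from \eqref{eq:id1} and
$2|w||\nabla w|\leq2w^2+\frac12|\nabla w|^2$.
\end{proof}

\section{Decay with an absorbing barrier}\label{sec:barrier}

In the next statement, the sign $\epsilon=1$ places the absorption behind
the barrier, and $\epsilon=-1$ places it ahead.

\begin{proposition}\label{prop:barrier}
Let $r$ be admissible and $\epsilon\in\{-1,1\}$. Let $\beta$ be concave and
nondecreasing on $[0,\infty)$, with $0\leq\beta\leq b$. Define
\[
 z(t,x):=\epsilon(r(x)-2t),\qquad \zeta:=z+\beta(t),\qquad
 \chi:=\1_{\{\zeta<0\}}.
\]
Let $w$ solve \eqref{eq:linear} with $w(0)\geq0$, and put $v=\ee^{r-t}w$.
Then
\begin{equation}\label{eq:barrier}
 \|v(t)\|\leq C(1+t)^{-3/4}D,\qquad
 D:=\bigl\|\bigl(\ee^{z(0)_-/2}+z(0)_+\bigr)v(0)\bigr\|_{1,2},
\end{equation}
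for all $t\geq0$, where $C$ depends only on $b$.
\end{proposition}

\begin{proof}
We have $v\geq0$. Introduce the first moment in time,
\[
 J(x):=\int_0^\infty z_+v\dd t,\qquad F:=\|J\|_{\infty,2}.
\]
Because $r$ is bounded and $\|w(t)\|\leq\|w(0)\|$, the norm $\|v(t)\|$
decays exponentially. Hence $F<\infty$. We first prove decay with $D+F$ in
place of $D$, and then show that $F\leq CD$.

\medskip\noindent\emph{Step 1: dissipation.}
Apply \eqref{eq:davies} with $\Phi=r-t+\zeta_-/2$. Almost everywhere on
$\{\zeta\geq0\}$ one has $\Phi_t+|\nabla\Phi|^2\leq0$. On $\{\zeta<0\}$,
\[
 \Phi_t+|\nabla\Phi|^2\leq-1+\epsilon-\frac{\beta'}2
   +\Bigl(1-\frac\epsilon2\Bigr)^2\leq\frac14.
\]
Thus $\cM(t):=\int\ee^{\zeta_-}v^2$ satisfies
\begin{equation}\label{eq:M}
 \cM'\leq-\frac32\int\chi\ee^{\zeta_-}v^2,\qquad
 \|v(t)\|^2\leq\cM(t)\leq D^2.
\end{equation}
By Lemma~\ref{lem:energy}, the function $\cE:=\cG+\cM$ is nonincreasing,
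and
\begin{equation}\label{eq:dissipation}
 \int_T^\infty\!\!\int\bigl(v_t^2+\chi\ee^{\zeta_-}v^2\bigr)\dd x\dd t
 \leq2\cE(T)\qquad(T>0).
\end{equation}
Also $\cM\leq\|v\|^2-\cM'$. Together with the second inequality in
\eqref{eq:energy}, this yields
\begin{equation}\label{eq:E-integral}
 (T-S)\cE(T)\leq\int_S^T\cE\dd t
 \leq4\int_S^T\|v\|^2\dd t+2\cM(S)\qquad(0\leq S<T).
\end{equation}
In particular, $\cE(1)\leq6D^2$.

We need one more weighted bound. For $T\geq1$, take $\Phi=r-t+\Psi(z)$ in
\eqref{eq:davies}, with $\Psi(z)=\frac12\log(T+z^2)$. Then
$\Phi_t+|\nabla\Phi|^2\leq\Psi'(z)^2\leq1/(4T)$, and so
\begin{equation}\label{eq:second-moment}
 \bigl\|(T+z^2)^{1/2}v(t)\bigr\|\leq C\sqrt T\,D\qquad(0\leq t\leq2T).
\end{equation}

\medskip\noindent\emph{Step 2: a Nash inequality in time.}
Let $\eta$ be a negative integer power of $2$, to be fixed below. Let $T$
be a power of $4$ and put $\ell=\eta\sqrt T$. Since $b(s)=o(\sqrt s)$, we
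have $1+b(3T)\leq\ell\leq T/4$ for all $T\geq T_1(\eta,b)$.

Fix $x$ such that $v(\cdot,x)\in H^1_{\rm loc}(0,\infty)$; almost every
$x$ has this property. Divide $[T,2T]$ into intervals $I$ of length
$\ell$. There are three kinds of intervals.

Suppose first that $z\geq\ell$ on $I$. Then in fact
$z\geq\ell_x:=\max\{\ell,\dist(r(x),[2T,4T])\}$ on $I$. Poincar\'e's
inequality gives
\[
 \int_Iv^2\dd t\leq\ell^2\int_Iv_t^2\dd t
   +\frac1\ell\Bigl(\int_Iv\dd t\Bigr)^2.
\]
Since $v\geq0$, the last terms of all such intervals add up to at most
$\ell^{-1}\ell_x^{-2}J(x)^2$.

Suppose next that $z\leq-\ell$ on $I$. Then $\chi=1$ on $I$, so
$\int_Iv^2\dd t=\int_I\chi v^2\dd t$.

Each remaining interval contains a time at which $|z|<\ell$. If there are
any, they all lie in $I_x:=\{t:|z(t,x)|\leq3\ell\}$, and
$I_x\subset[T/2,3T]$. The interval $I_x$ has length $3\ell$, and $\chi=1$
on its subinterval $\{z\leq-\ell\}$, which has length $\ell$. Comparing
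$v$ with its values on that subinterval gives
\[
 \int_{I_x}v^2\dd t\leq6\int_{I_x}\chi v^2\dd t
   +18\ell^2\int_{I_x}v_t^2\dd t.
\]

Add these bounds and integrate in $x$. Summation over the shells gives
$\int\ell_x^{-2}J^2\dd x\leq CT\ell^{-2}F^2$. By \eqref{eq:dissipation},
\[
 \int_T^{2T}\|v\|^2\dd t\leq C\ell^2\cE(T/2)+CT\ell^{-3}F^2.
\]
Insert this in \eqref{eq:E-integral} on $[T,2T]$, and use
$\cM(T)\leq\ell^2\cE(T/2)$. With an absolute constant $C_0$, we obtain
\[
 \cE(2T)\leq C_0\eta^2\cE(T/2)+C_0\eta^{-3}T^{-3/2}F^2.
\]
Fix $\eta$ so that $C_0\eta^2\leq1/16$. Then
\[
 (2T)^{3/2}\cE(2T)\leq\tfrac12(T/2)^{3/2}\cE(T/2)+CF^2.
\]
Iterate over the powers of $4$ above $T_1$. Monotonicity of $\cE$ and the
bound $\cE(1)\leq6D^2$ give
\begin{equation}\label{eq:conditional}
 \cE(t)\leq C(D+F)^2t^{-3/2}\qquad(t\geq1).
\end{equation}

\medskip\noindent\emph{Step 3: the first moment.}
For $\lambda>0$, take the Laplace transform of \eqref{eq:linear} at
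$\lambda^2$ and multiply by $\ee^{\lambda r}$. With
$e_\lambda:=\ee^{(\lambda-1)r-(\lambda^2-1)t}$, the result is
\[
 \int_0^\infty e_\lambda v\dd t
 =G(\lambda)\Bigl[e_\lambda(0)v(0)-\int_0^\infty e_\lambda\chi v\dd t\Bigr].
\]
The exponential decay of $\|v(t)\|$ permits differentiation at
$\lambda=1$, where $\partial_\lambda e_\lambda=r-2t=\epsilon z$. Hence
\[
 \int_0^\infty zv\dd t
 =G(1)\Bigl[z(0)v(0)-\int_0^\infty z\chi v\dd t\Bigr]
 +\epsilon G'(1)\Bigl[v(0)-\int_0^\infty\chi v\dd t\Bigr].
\]
The function $\beta w$ vanishes at $t=0$ and satisfies
$(\partial_t+A)(\beta w)=(\beta'-\beta\chi)w$. Its Laplace transform at
$1$ gives
\[
 \int_0^\infty\beta v\dd t=G(1)\int_0^\infty(\beta'-\beta\chi)v\dd t.
\]
Add the last two identities. We have $-\zeta\chi=\zeta_-$ and
$z_+\leq\zeta+\zeta_-$. Concavity gives $0\leq\beta'(t)\leq b(t)/t$, and
$b(t)/t$ is bounded and nonincreasing. Lemma~\ref{lem:resolvent} therefore
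implies
\begin{equation}\label{eq:moment}
 F\leq CD+C\int_0^\infty\|(1+\zeta_-)\chi v\|_{1,2}\dd t
   +C\Bigl\|\int_0^\infty\beta'(1-\chi)v\dd t\Bigr\|_{1,2}.
\end{equation}

We estimate the contribution of a time interval $[T,2T]$, $T\geq1$. The
Cauchy--Schwarz inequality over the shells gives
\begin{equation}\label{eq:absorbed}
 \|(1+\zeta_-)\chi v\|_{1,2}^2\leq C\int\chi\ee^{\zeta_-}v^2.
\end{equation}
By \eqref{eq:dissipation} and \eqref{eq:conditional}, the first integral
in \eqref{eq:moment} thus receives at most
$C(T\cE(T))^{1/2}\leq C(D+F)T^{-1/4}$.

For the second integral, we claim that
\begin{equation}\label{eq:block-mass}
 \Bigl\|\int_T^{2T}(1-\chi)v\dd t\Bigr\|_{1,2}\leq C(D+F)\sqrt T.
\end{equation}
Split the integrand into three regions. At each time, the region
$\{\zeta\geq0,\ z\leq\sqrt T\}$ meets at most $C\sqrt T$ shells. By
Cauchy--Schwarz and \eqref{eq:conditional}, it contributes at most
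$CT\cdot T^{1/4}\cdot(D+F)T^{-3/4}$. The time integral over
$\{\sqrt T<z\leq T^2\}$ is at most
\[
 \frac{J(x)}{\max\{\sqrt T,\dist(r(x),[2T,4T])\}},
\]
and it vanishes when this distance exceeds $T^2$. Summing over shells, we
get at most $CF(\sqrt T+\log T)$. Finally, Cauchy--Schwarz and
\eqref{eq:second-moment} give
$\|\1_{\{z>T^2\}}v\|_{1,2}\leq CT^{-1}\|zv\|\leq CDT^{-1/2}$, so the third
region contributes at most $CD\sqrt T$. This proves
\eqref{eq:block-mass}. Since $\beta'\leq b(T)/T$ on $[T,2T]$, the second
integral in \eqref{eq:moment} receives at most $C(D+F)b(T)T^{-1/2}$.

On an initial interval $[0,2^{i_0}]$, both integrals are bounded by
$C(i_0)D$. This follows from \eqref{eq:absorbed} and \eqref{eq:M}, and
from $\|v\|_{1,2}\leq C\|(1+z^2)^{1/2}v\|$ and \eqref{eq:second-moment}.
Consequently,
\[
 F\leq C(i_0)D+C(D+F)\sum_{i\geq i_0}\bigl(2^{-i/4}+2^{-i/2}b(2^i)\bigr),
\]
where the second constant does not depend on $i_0$. By \eqref{eq:b}, we
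can fix $i_0$ so that the coefficient of $F$ on the right is at most
$1/2$. As $F$ is finite, $F\leq CD$. Now \eqref{eq:barrier} follows from
\eqref{eq:conditional} for $t\geq1$ and from \eqref{eq:M} for $t\leq1$.
\end{proof}

\section{Upper bounds}\label{sec:upper}

The proofs in this section are written under \eqref{eq:growth}, so they
also establish Theorem~\ref{thm:manifold}(a). For $R>0$, the function
$d_R:=\min\{d,R\}$ is admissible.

\begin{proof}[Proof of \eqref{eq:weighted-decay}]
Fix $t$ and $R\geq2t$. Put
\[
 v(s):=\ee^{d_R-2s}u(s),\qquad r_s:=d_R-2s+b(s),\qquad
 \chi(s):=\1_{\{r_s<0\}}.
\]
Let $P(t,s)$ be the solution operator of \eqref{eq:linear} with this
$\chi$, expressed in the variable $\ee^{d_R-s}w(s)$. It preserves
nonnegativity. The function $w=\ee^{-s}u$ satisfies
$w_s+Aw+\chi w\leq\chi w$, so Duhamel's formula gives
\begin{equation}\label{eq:duhamel}
 0\leq v(t)\leq P(t,0)v(0)+\int_0^tP(t,s)[\chi(s)v(s)]\dd s.
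\end{equation}

We estimate $P(t,s)$ by Proposition~\ref{prop:barrier}, with $r=r_s$,
$\epsilon=1$ and $\beta(\tau)=b(s+\tau)-b(s)$. Subadditivity of $b$ gives
$\beta\leq b$, and adding a constant to $r$ does not change the equation
satisfied by the weighted function.

For the datum $v(0)$, assumption \eqref{eq:u0} gives $D\leq C$. The datum
$\chi(s)v(s)$ is supported in $\{r_s<0\}\subset\{d<2s\}$, a set of volume
at most $V(2s)$. It is bounded by $\ee^{r_s-b(s)}$, because $u\leq1$.
Hence, by \eqref{eq:b},
\[
 D\leq\ee^{-b(s)}V(2s)^{1/2}\sum_{j<0}\ee^{(j+1)/2}
 \leq C\ee^{-3b(s)/4}\leq C(1+s)^{-3}.
\]
Thus \eqref{eq:duhamel} yields
\[
 \|v(t)\|\leq C(1+t)^{-3/4}+C\int_0^t(1+t-s)^{-3/4}(1+s)^{-3}\dd s
 \leq C(1+t)^{-3/4}.
\]
Let $R\to\infty$ and use monotone convergence.
\end{proof}

\begin{proof}[Proof of \eqref{eq:averaged}]
Fix $t\geq1$, $\xi\geq0$ and $E$. Put $a:=m_1(t)-\frac12\log n$, so that
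$\ee^{2t-a}=t^{3/2}\sqrt n$. Choose $R>\max\{0,a+\xi\}$, and let $\psi$ be
the indicator of
\[
 E\cap\{d\geq a+\xi\}=E\cap\{d_R\geq a+\xi\}.
\]
We apply Proposition~\ref{prop:barrier} in a new time variable $\sigma$,
with
\[
 r=a-d_R,\qquad \epsilon=-1,\qquad \beta=b,\qquad w(0)=\psi.
\]
Then $z=d_R-a+2\sigma$ and $\ee^\sigma w=\ee^zv$. Since
$v(0)=\ee^{-z(0)}\psi$, $z(0)\geq\xi$ where $\psi=1$, and
$|E|\leq nV(1)$, we have
\begin{equation}\label{eq:backward}
 \|v(0)\|\leq C\sqrt n\,\ee^{-\xi},\qquad
 \|v(\sigma)\|\leq C\sqrt n\,(1+\xi)\ee^{-\xi}(1+\sigma)^{-3/4}.
\end{equation}

Self-adjointness of $A$, together with $f(u)\leq u\leq1$, gives
\[
 \frac{\mathrm d}{\mathrm d\sigma}\int u(t-\sigma)\ee^\sigma w(\sigma)
 =\int\bigl(u-f(u)-\chi u\bigr)\ee^\sigma w
 \geq-\int\chi\ee^zv.
\]
Where $\chi=1$, one has $\ee^z\leq\ee^{-b(\sigma)}$. Integration over
$0\leq\sigma\leq t/2$ therefore yields
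\begin{equation}\label{eq:duality}
 \int u(t)\psi\leq\ee^{2t-a}\int\ee^{d_R-t}u(t/2)\,v(t/2)
   +\int_0^{t/2}\ee^{-b(\sigma)}\|v(\sigma)\|_{L^1}\dd\sigma.
\end{equation}
By Cauchy--Schwarz, \eqref{eq:weighted-decay} and \eqref{eq:backward}, the
first term is at most
\[
 Ct^{3/2}\sqrt n\cdot t^{-3/4}\cdot\sqrt n\,(1+\xi)\ee^{-\xi}t^{-3/4}
 =Cn(1+\xi)\ee^{-\xi}.
\]

For the second term, let $\delta$ be the distance to $E$ in $X$. Apply
\eqref{eq:davies} with $\Phi=r-\sigma$ and with
$\Phi=r+\min\{\delta,k\}-4\sigma$, and let $k\to\infty$. Since $\delta=0$
on $E$, the two bounds give
\[
 \bigl\|\ee^{(\delta-3\sigma)_+}v(\sigma)\bigr\|^2\leq2\|v(0)\|^2.
\]
By \eqref{eq:b} and subadditivity of $b$,
\[
 \int\ee^{-2(\delta-3\sigma)_+}
 \leq n\sum_{j\geq0}\ee^{-2j}V(3\sigma+j+2)\leq Cn\ee^{3b(\sigma)/4}.
\]
Hence $\|v(\sigma)\|_{L^1}\leq Cn\ee^{-\xi}\ee^{3b(\sigma)/8}$. As
$\ee^{-5b(\sigma)/8}\leq C(1+\sigma)^{-5/2}$, the second term in
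\eqref{eq:duality} is at most $Cn\ee^{-\xi}$. This proves
\eqref{eq:averaged} and completes the proof of
Theorem~\ref{thm:averaged}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pointwise}]
Since $u\leq1$, we may assume $\xi\geq1$. The function $m_1$ increases on
$[1,\infty)$. If $t-1\leq s\leq t$ and $d_\Omega(x,y)<1$, then
$y\in B(x,1)$ and $d(y)\geq m_1(s)+\xi-1$. Apply \eqref{eq:averaged} at
time $s$, with $n=1$, $E=B(x,1)$ and $\xi-1$ in place of $\xi$.
Lemma~\ref{lem:moser} then gives \eqref{eq:pointwise}. The bound on
$R_\theta$ follows because $(1+\xi)\ee^{-\xi}\to0$.
\end{proof}

\begin{remark}
These proofs use the equation only through $0\leq u\leq1$ and
$u_t+Au\leq u$. They apply without change to reactions depending on $t$
and $x$, whenever the solution has the regularity \eqref{eq:regularity}
and satisfies these two inequalities.
\end{remark}

\section{Star-shaped domains}\label{sec:star}

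\begin{proof}[Proof of Theorem~\ref{thm:star}]
Put $n=\lceil t^{N-1}\rceil$, so that
$m_1(t)-\frac12\log n\leq m_N(t)$. For an integer $j\geq0$, the set
$\{m_N(t)+j\leq|x|<m_N(t)+j+1\}$ is covered by $C(1+j)^{N-1}$ families of
at most $n$ unit balls each. Apply \eqref{eq:averaged} to each family with
$\xi=j$, and recall that $d(x)\geq|x|$. Summation gives
\[
 \int_{\Omega\cap\{|x|\geq m_N(t)\}}u(t)
 \leq Cn\sum_{j\geq0}(1+j)^N\ee^{-j},
\]
which is \eqref{eq:gartner-mass}.

Now let $\Omega$ be star-shaped. Since $u(1,\cdot)$ is continuous and
positive, it dominates a nonzero, nonnegative, smooth and radially
nonincreasing function supported in a small ball about $o$. Let $U$ solve
the equation in $\R^N$ with this datum. Then $U$ is radial and
$U_\varrho\leq0$, where $\varrho=|x|$.

Let $\varphi\in H^1(\Omega)$ be bounded and nonnegative. Each ray from $o$
meets $\Omega$ in an interval starting at $o$, and $\varphi$ is locally
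absolutely continuous on almost every such interval. Integrate by parts
along the rays. The endpoint term $\varrho^{N-1}U_\varrho\varphi$ tends to
zero at $o$ and is nonpositive elsewhere. Therefore
\[
 \int_\Omega\nabla U\cdot\nabla\varphi\leq-\int_\Omega\varphi\,\Delta U.
\]
Take $\varphi=(U(t)-u(t+1))_+$ and subtract the equations. This gives
$\frac{\mathrm d}{\mathrm dt}\|\varphi\|^2\leq2\|f'\|_\infty\|\varphi\|^2$,
so $u(t+1,\cdot)\geq U(t,\cdot)$ in $\Omega$.

By \cite{Gartner} (see also \cite{Ducrot}), there is $C_\theta$ such that
$U(t,x)\geq\theta$ for $|x|\leq m_N(t)-C_\theta$ and all large $t$. Thus
the part of $\Omega\cap B_{m_N(t)}$ where $u(t,\cdot)<\theta$ lies in an
annulus of bounded width, and has volume $O(t^{N-1})$. By
\eqref{eq:gartner-mass}, the same volume bound holds for
$\{u(t,\cdot)\geq\theta\}\setminus B_{m_N(t)}$.

If $\Omega$ contains an open cone, the derivative of
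$\varrho\mapsto|\Omega\cap B_\varrho|$ is at least $c\varrho^{N-1}$ for
large $\varrho$, with $c>0$. The volume estimate then forces
$\varrho_\theta(t)=m_N(t)+O(1)$.
\end{proof}

\section{A lower solution at borderline volume growth}\label{sec:example}

We prove Theorem~\ref{thm:manifold}(b). Fix a smooth concave $f$ satisfying
\eqref{eq:kpp}, with $f(s)=s$ on $[0,\frac12]$. A subsolution of
$u_t=\Delta u+u$ with values in $[0,\frac12]$ is then a subsolution of the
nonlinear equation.

Let $X=\R\times\mathbb S^1$, with coordinates $(\rho,\vartheta)$ and
metric
\begin{equation}\label{eq:metric}
 (1+\nu(\rho))\bigl(\mathrm d\rho^2+\ee^{2h(\rho)}\mathrm d\vartheta^2\bigr),
 \qquad \nu=-h',\quad h\geq0,\quad|\nu|\leq\tfrac12.
\end{equation}
Take $o$ on the circle $\{\rho=0\}$ and $u_0=\1_{\{|\rho|\leq1\}}$. The
solution is independent of $\vartheta$, and on such functions
$\Delta=(1+\nu)^{-1}(\partial_\rho^2-\nu\partial_\rho)$. With
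$Y=\rho-2t$, a direct calculation shows that $\ee^{-Y}W(t,Y)$ is a
subsolution of the linear equation exactly when
\begin{equation}\label{eq:W}
 W_t\leq\frac{W_{YY}+\nu W_Y}{1+\nu}.
\end{equation}

The surface is a flat cylinder interrupted by a sequence of blocks. In
each block it widens very slowly and then narrows. A block has two
parameters: a large integer $K$, and a number $\ell$ that is large
depending on $K$. Choose a smooth function $\kappa$ supported in
$[8,16\cdot4^K]$, with derivatives bounded independently of $K$, such that
\[
 0\leq\kappa(s)\leq\frac1{\sqrt s\log s}\quad(s\geq8),
 \qquad\text{with equality on }[16,8\cdot4^K].
\]
Put $H=\int\kappa$. Let $\kappa_0\leq2$ be a fixed smooth probability
density supported in $[1,2]$. On the interval $[-4\ell^2,\ell]$, set
\[
 \nu(\rho):=\kappa(-\rho)-H\ell^{-2}\kappa_0(-\rho/\ell^2),\qquad
 h(\rho):=-\int_{-4\ell^2}^\rho\nu.
\]
We require $\ell\geq48\cdot4^K$ and $2H\leq\ell/\log(\ell^2)$. Then
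$h\geq0$, $h$ vanishes outside $[-2\ell^2,0]$, and $|\nu|\leq1/\ell$ for
$\rho\leq-\ell/3$. Moreover, with an absolute constant $C$,
\begin{equation}\label{eq:block}
 \int\nu^2\dd\rho\leq2,\qquad
 |h(\rho)-h(\rho')|\leq C\frac{\sqrt s}{\log s}
 \quad\text{if }|\rho-\rho'|\leq s,\ s\geq2.
\end{equation}
Put $\Gamma:=\sum_{i=1}^K1/i$. The next lemma shows that a block amplifies
a critical tail by a factor of order $\Gamma$. We shift time so that the
evolution starts at $t=-2\ell^2$.

\begin{lemma}\label{lem:block}
There is an absolute constant $\theta\in(0,1)$ with the following
property. Let $K$ be large and $\ell\geq\ell_0(K)$. Suppose that $X$
contains the above block and that a nonnegative rotationally symmetric
solution satisfies
\begin{equation}\label{eq:entry}
 u(-2\ell^2,-4\ell^2+Y)\geq\frac2\Gamma Y\ee^{-Y}
 \qquad(0\leq Y\leq\ell).
\end{equation}
Then $u(0,1)\geq\theta$.
\end{lemma}

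\begin{proof}
Put $p(y)=y(1-y)$ and $\omega=p+2p^2$. Since $\omega''-|\omega'|=1$ at
$y=0$ and $y=1$, there is $\Lambda>0$ with
$\omega''-|\omega'|\geq-\frac\Lambda2\omega$ on $[0,1]$. For
$-2\ell^2\leq t\leq-\frac23\ell$ and $0\leq Y\leq\ell$, define
\[
 W_1(t,Y):=\ee^{-\Lambda(t+2\ell^2)/\ell^2}\,\ell\,\omega(Y/\ell).
\]
In this region $\rho\leq-\ell/3$, so $|\nu|\leq1/\ell$ and $W_1$ satisfies
\eqref{eq:W}. Also $0\leq W_1\leq2Y$, and $W_1$ vanishes at $Y=0,\ell$.
Comparison and \eqref{eq:entry} give $u\geq\Gamma^{-1}\ee^{-Y}W_1$. With
$c_0=\frac14\ee^{-2\Lambda}$, it follows that
\begin{equation}\label{eq:handover}
 u\geq c_0\Gamma^{-1}Y\ee^{-Y}
 \qquad\bigl(t=-\tfrac23\ell,\ 0\leq Y\leq\tfrac34\ell\bigr).
\end{equation}

Next let $-\frac23\ell\leq t\leq0$ and $0\leq Y\leq\frac34\ell$. Here
$0\leq\nu\leq\frac12$. Put $\gamma(s)=\ee^{\pi^2s}\min\{1,(4-s)_+\}$ and
\[
 W_2(t,Y):=Y+c_1\sum_{i=2}^K\frac{2^i}i\,\gamma(4^{-i}|t|)
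   \sin(\pi2^{-i}Y)\1_{\{Y\leq2^i\}},
\]
where $c_1>0$ and $c_1\pi\sup\gamma\leq\frac12$. Then $W_2\leq\Gamma Y$.
At each $Y$, at most one summand is decreasing, so
$\partial_YW_2\geq\frac12$. The jumps of $\partial_YW_2$ at $Y=2^i$ are
upward, which is the correct sign for a subsolution. Away from these
points, $\partial_Y^2W_2\leq0$. Hence \eqref{eq:W} holds for $W_2$
provided that
\begin{equation}\label{eq:W2}
 \partial_tW_2-\partial_Y^2W_2\leq\nu/3.
\end{equation}
Now $\pi^2\gamma-\gamma'=\ee^{\pi^2s}\1_{(3,4)}$. The left-hand side of
\eqref{eq:W2} therefore vanishes unless $3\cdot4^i<|t|<4^{i+1}$ and
$Y\leq2^i$ for some $i\in\{2,\ldots,K\}$. In that case it is at most
$c_1\ee^{4\pi^2}2^{-i}/i$. At such points
$-\rho=2|t|-Y\in[5\cdot4^i,8\cdot4^i]$, so $\nu$ is at least an absolute
constant times $2^{-i}/i$. Thus \eqref{eq:W2} holds for a small absolute
constant $c_1$.

The function $\ee^t$ solves the linear equation. Consequently
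\[
 \underline u:=c_0\Gamma^{-1}\bigl(\ee^{-Y}W_2-\ee^t\bigr)_+
\]
is a subsolution with values in $[0,\frac12]$. It vanishes at $Y=0$, and
also at $Y=\frac34\ell$ once $\Gamma\ell\leq\ee^{\ell/12}$. At
$t=-\frac23\ell$ we have $W_2=Y$, so $\underline u\leq u$ by
\eqref{eq:handover}. Comparison gives $\underline u\leq u$ up to $t=0$.
Finally, $W_2(0,1)\geq2c_1\Gamma$, because $2^i\sin(\pi2^{-i})\geq2$. If
$\Gamma\geq\ee/c_1$, we obtain $u(0,1)\geq c_0c_1/\ee=:\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:manifold}\textup{(b)}]
We place translated blocks in $\{\rho>1\}$ from left to right, with $h=0$
outside them. Suppose that $j-1$ blocks have been placed. Choose $\rho_0$
so that $[\rho_0-4,\rho_0+4]$ lies to their right, and reserve this
interval as flat.

Comparison with the Dirichlet heat equation on $\{|\rho|<\rho_0+4\}$ gives
$u(1,\rho)\geq\delta>0$ for $|\rho-\rho_0|\leq\pi$, with $\delta$
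independent of all later blocks. On this interval,
$\min\{\delta\ee^{(t-1)/2},\frac12\}\cos((\rho-\rho_0)/2)$ is a
subsolution for $t\geq1$. Hence there is $t_0$, also independent of later
blocks, such that
\begin{equation}\label{eq:seed}
 u(t,\rho)\geq\tfrac14\qquad(t\geq t_0,\ |\rho-\rho_0|\leq1).
\end{equation}

Let $U$ solve the equation on $\R$ with datum
$\1_{[\rho_0-1,\rho_0+1]}$. By \cite{HNRR}, $U(s,m_1(s)+\cdot)$ approaches
a bounded family of translates of the critical wave, locally uniformly as
$s\to\infty$. That wave is asymptotic to a positive multiple of
$\xi\ee^{-\xi}$ as $\xi\to\infty$. So there is $c>0$ such that, for every
$\Xi>0$ and all large $s$,
\begin{equation}\label{eq:line}
 U(s,m_1(s)+\xi)\geq c(1+\xi)\ee^{-\xi}\qquad(0\leq\xi\leq\Xi).
\end{equation}

Choose $K$ so large that Lemma~\ref{lem:block} applies and
$L:=\log(c\Gamma/16)\geq2t_0+3j$. Then choose $\ell$ large, and finally
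$s$ large. Place the $j$th block with its left endpoint at $m_1(s)+L$. The
surface is flat on $[\rho_0,\rho_1]$, where $\rho_1:=m_1(s)+L+2\ell^2$.

For $3\leq t\leq s$, one has $\rho_1-m_1(t)\geq2\ell^2+\frac32(s-t)$.
Theorem~\ref{thm:pointwise} on $\R$, and the bound
$U\leq C\ee^{2t-\rho}$ for $t\leq3$, give
\[
 U(t,\rho_1)\leq C_1\ee^{-\ell^2}\ee^{t-s}\qquad(0\leq t\leq s),
\]
where $C_1$ depends only on $\rho_0$. Thus
$\frac14(U-C_1\ee^{-\ell^2}\ee^{t-s})_+$ is a subsolution on
$[0,s]\times[\rho_0,\rho_1]$ that vanishes at $\rho_1$. By
\eqref{eq:seed} and comparison, it lies below $u(t_0+t,\cdot)$. For $\ell$
and then $s$ large, \eqref{eq:line} now gives
\[
 u(t_0+s,m_1(s)+L+Y)\geq\frac c8(1+Y)\ee^{-L-Y}
 \geq\frac2\Gamma Y\ee^{-Y}\qquad(0\leq Y\leq\ell).
\]
This is \eqref{eq:entry}. Lemma~\ref{lem:block} yields
$u(t_j^*,\rho_j^*)\geq\theta$, where
\[
 t_j^*:=t_0+s+2\ell^2,\qquad
 \rho_j^*:=m_1(s)+L+4\ell^2+1\geq m_1(t_j^*)+3j.
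\]
All comparisons took place to the left of the right endpoint of the $j$th
block. They remain valid when further blocks are added, so the induction
defines a single surface.

We have $\sqrt{1+\nu}\geq1+\nu/2-\nu^2$ and
$\int_0^{\rho_j^*}\nu\dd\rho=0$. By \eqref{eq:block}, the circle
$\{\rho=\rho_j^*\}$ is at distance at least $\rho_j^*-2j$ from $o$. Hence
$R_\theta(t_j^*)\geq m_1(t_j^*)+j$, and $t_j^*\to\infty$.

It remains to check the geometry. The derivatives of $\nu$ are bounded and
$h\geq0$, so \eqref{eq:metric} is complete, with bounded curvature and
positive injectivity radius. Since $h$ vanishes between blocks, the
oscillation bound in \eqref{eq:block} holds on all of $\R$. A ball of
radius $s$ projects into a $\rho$-interval $I$ of length $4s$ and into a
$\vartheta$-interval of length at most $4s\ee^{-\min_Ih}$. Its area is
therefore at most $Cs^2\exp(\max_Ih-\min_Ih)$. This gives
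$\log V(s)=O(\sqrt s/\log s)$.
\end{proof}

\end{document}
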